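\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cng}{\mathcal{C}^n\Gamma}
\newcommand{\ucng}{U\mathcal{C}^n\Gamma}
\newcommand{\col}{\mathcal{C}^{\mathbf{n}}\Gamma}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\Vac}{Vac}
\DeclareMathOperator{\Edg}{Edg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cohomology of Graph Braid Groups]{Presentations for the cohomology rings of braid groups of cacti and pure braid groups of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

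\begin{abstract}
Let $\cng$ and $\ucng$ be the labelled and unlabelled configuration spaces of $n$ points on a finite graph $\Gamma$. When $\Gamma$ is a tree, Farley presented the ring $H^*(\ucng;\Z)$ in terms of standard cocycles, which are described by cloud pictures.

We give presentations of this kind for $H^*(\ucng;\Z)$ when $\Gamma$ is any cactus, and for $H^*(\cng;\Z)$ when $\Gamma$ is any tree, possibly with loops attached. Both classes are as large as possible: for every other connected graph, the standard cocycles fail to span once $n$ is large. For all graphs, the unlabelled presentation is asymptotically correct in each degree greater than one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph. The \emph{labelled configuration space} $\cng$ consists of the $n$-tuples of distinct points of $\Gamma$, and the \emph{unlabelled configuration space} is $\ucng=\cng/S_n$. These spaces are aspherical \cite{Ab}. When $\Gamma$ has a vertex of degree at least $3$ they are also connected, and their cohomology rings are those of the pure braid group and the braid group of $\Gamma$.

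For a tree $T$, Farley \cite{Fa}, continuing work with Sabalka \cite{FS}, found a presentation of $H^*(U\mathcal{C}^nT;\Z)$. The ring is spanned by \emph{standard cocycles}. Each of these is given by a \emph{cloud picture}, which shows some moving particles and records how the others are distributed in the complement. The standard cocycles form an exterior face ring, and the relators are explicit coboundaries attached to vertices of $T$.

Later work on these rings has centred on the classes of degree one. Sabalka \cite{Sa} showed that the cohomology of a tree braid group is itself an exterior face algebra for $n=4,5$. Gonz\'alez and Hoekstra-Mendoza \cite{GH} proved the same for all $n$ for a class of trees containing the binary ones. Recently An \cite{An} classified the graphs for which $H^*(\ucng)$ is generated in degree one, without determining the relations. For $n\geq5$ they are the trees with loops attached. Beyond that class, therefore, the ring is not a quotient of an exterior algebra on generators of degree one.

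We keep the cloud pictures, but allow the product of two pictures to be a sum of pictures. This gives, for any graph, a ring $S^*$ with an explicit basis and multiplication table, and a group $I$ spanned by relators attached to vertices and edges. Recall that a \emph{cactus} is a graph in which no edge lies on two cycles. We prove the following.
\begin{enumerate}
\item For every cactus and every $n$, $H^*(\ucng;\Z)\cong S^*/I$. For every tree with loops, the corresponding presentation holds for $\cng$, and for any colouring of the particles (Theorem \ref{main}).
\item Neither class can be enlarged. The standard cocycles span $H^*(\ucng)$ for all $n$ only if $\Gamma$ is a cactus, and they span $H^*(\cng)$ for all $n$ only if $\Gamma$ is a tree with loops. This remains true with rational coefficients (Theorem \ref{sharp}).
\item For every graph and every $k\geq2$, the kernel and cokernel of the map $S^k/I^k\to H^k(\ucng;\Z)$ have rank $O(b_k(\ucng)/n)$ (Theorem \ref{asymp}).
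\end{enumerate}
From (1) we also find the exact degree in which the ring of a cactus is generated when $n$ is large (Corollary \ref{degree}). We do not obtain exact presentations for the graphs excluded by (2); they require generators of other kinds.

The proof of (1) does not use Morse theory. We remove an outermost vertex, and split the chains at that vertex as modules over the ring of words on the adjoining edges. The relators at vertices and at edges then appear as the two components of one map in a split exact sequence. The idea of removing vertices one at a time, collapsing them to \emph{sinks}, is due to Chettih and L\"utgehetmann \cite{CL}, who used it to find generators for the homology groups of $\cng$ for trees with loops. The use of modules and tensor products follows An, Drummond-Cole and Knudsen \cite{ADK1,ADK2}. Statement (3) is a counterpart, for presentations, of their asymptotic computation of Betti numbers \cite{ADK3}.

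The last section works out two examples.

\section{Background on Configuration Spaces of Graphs}

\subsection{Graphs and coloured configurations}

Deleting the vertices of degree $1$ and smoothing those of degree $2$ does not change the homotopy types of the configuration spaces. We set aside the point and the circle, and adopt the following conventions. \emph{Every vertex has degree at least $3$.} An edge is an open interval, and each of its two ends is either free or attached to a vertex. An attached end is a \emph{half-edge}. A \emph{link} is an edge joining two distinct vertices. Every other edge at a vertex is a loop or is \emph{pendant}. Graphs may be disconnected. The sets of vertices and edges are $V$ and $E$, and $d(v)$ is the degree of $v$.

If $W\subseteq V$, then $\Gamma-W$ is a graph with the same edges as $\Gamma$. Its components are called \emph{clouds}. If $e$ is an edge, $\Gamma|e$ is the graph obtained by deleting the midpoint of $e$.

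A \emph{cycle} is an embedded circle. A \emph{theta} is a union of three arcs that have the same two endpoints and are otherwise disjoint. A graph is a cactus if and only if it contains no theta. It is a \emph{tree with loops} if each of its cycles is a loop. We use both terms for disconnected graphs as well.

Fix a finite set $A$ of \emph{colours}. For a tuple $\n=(n_c)_{c\in A}$ of nonnegative integers with sum $n$, put $\col=\cng/\prod_c S_{n_c}$. This is $\ucng$ if there is one colour, and $\cng$ if every $n_c$ is $1$.

\subsection{The cubical complex $X(\Gamma)$}

A \emph{move} at a vertex $v$ is a pair $m=(h,c)$, where $h$ is a half-edge at $v$ and $c\in A$. A cell of $X(\Gamma)$ consists of a word in $A$ written along each edge, and a state for each vertex. A vertex may be vacant, occupied by a colour, or active with a move. The cell is a cube with one coordinate for each active vertex. In the coordinate of $m=(h,c)$, the initial face has $v$ occupied by $c$. The terminal face has $v$ vacant, and the letter $c$ added to the word at the end $h$. We denote these two operations by $o_m$ and $s_m$. We also write $s_m$ for the map $X(\Gamma-v)\to X(\Gamma-v)$ that adds the letter.

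Throughout, $\sigma=(m_1,\dots,m_k)$ is a sequence of moves at distinct vertices, and $\Gamma-\sigma$ is obtained by deleting those vertices. An oriented $k$-cell is written $[\sigma;x]$, where $x$ is a $0$-cell of $X(\Gamma-\sigma)$. It is alternating in the moves, and
\[
\partial[\sigma;x]=\sum_{i=1}^k(-1)^{i-1}\bigl([\sigma-m_i;s_{m_i}x]-[\sigma-m_i;o_{m_i}x]\bigr).
\]
The complex $X(\Gamma)$ is the disjoint union of finite complexes $X_\n(\Gamma)$, according to the number of particles of each colour.

\begin{theorem}[\cite{Sw,Lu}; see also {\cite[Section 2.1]{CL}}]\label{model}
There is an embedding $X_\n(\Gamma)\to\col$ which is a homotopy equivalence. It places the letters of each word, in order, inside their edge. Along the coordinate of a move $(h,c)$, a particle of colour $c$ travels from the vertex into the edge through $h$.
\end{theorem}

The coloured case follows from the labelled case, in which the deformation retraction is $S_n$-equivariant.

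For the sake of an induction, we allow any edge with a free end to be declared a \emph{sink} \cite{CL}. This means that the word on the edge is taken up to permutation of its letters. With one colour this changes nothing. Whenever we speak of configuration spaces, there are no sinks.

The configuration spaces of a connected graph with a vertex are connected \cite{Ab}, and introducing sinks passes to a quotient complex. This gives the following description.

\begin{lemma}\label{components}
A component of $X(\Gamma)$ is specified by the number of particles of each colour in each component of $\Gamma$, together with their order in each component that is a single edge and not a sink. \qed
\end{lemma}

Let $\Delta_k$ be the largest number of clouds of $\Gamma-W$ with $|W|=k$.

\begin{theorem}[{\cite[Theorem 1.2]{ADK2}}]\label{growth}
If $\Gamma$ is connected, $1\leq k\leq|V|$ and $\Delta_k>1$, then $b_k(\ucng)$ agrees for large $n$ with a polynomial of degree exactly $\Delta_k-1$.
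\end{theorem}

\section{Standard Cocycles and Their Relators}

\subsection{Cloud pictures and their products}

Coefficients are integers unless we say otherwise. Let $F(\Gamma)=H^0(X(\Gamma))$ be the group of functions on $0$-cells that are constant on components.

For a cochain $\alpha$ on $X(\Gamma-\sigma)$, define a cochain $\sigma_!\alpha$ on $X(\Gamma)$ by
\[
(\sigma_!\alpha)[\sigma,\tau;x]=\alpha[\tau;x],
\]
with the value $0$ on cells that lack some move of $\sigma$. The boundary formula gives $\delta\sigma_!=(-1)^{|\sigma|}\sigma_!\delta$. In particular, $\sigma_!f$ is a cocycle for each $f\in F(\Gamma-\sigma)$. We call sums of such cocycles \emph{standard}. They form a graded group $S^*(\Gamma)$, whose restriction to $X_\n(\Gamma)$ is denoted $S^*_\n(\Gamma)$.

A \emph{cloud picture} is a pair $\mathcal P=(\sigma,\xi)$, where $\xi$ is a component of $X(\Gamma-\sigma)$. By Lemma \ref{components}, it amounts to a list of moves and a statement of what each cloud contains. Put $\phi_{\mathcal P}=\sigma_!\chi_\xi$, where $\chi_\xi$ is the characteristic function. If we fix one ordering of each set of moves, the $\phi_{\mathcal P}$ with $\n$ particles in all form a basis of $S^*_\n(\Gamma)$.

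For a subsequence $\tau$ of $\sigma$, the \emph{face} $\mathcal P|\tau$ is obtained by applying $o_m$ for each move $m$ not in $\tau$, and passing to the component of $X(\Gamma-\tau)$. Thus the clouds around the vertex of $m$ merge, and gain a particle. Using $s_m$ gives the same face.

\begin{proposition}\label{product}
The group $S_\n^*(\Gamma)$ is a graded-commutative subring of the cubical cochain ring of $X_\n(\Gamma)$. If $\mathcal P$ and $\mathcal Q$ have moves $\sigma$ and $\tau$, then
\begin{equation}\label{mult}
\phi_{\mathcal P}\cup\phi_{\mathcal Q}=\sum_{\mathcal R}\phi_{\mathcal R},
\end{equation}
where $\mathcal R$ runs over the pictures with moves $(\sigma,\tau)$ such that $\mathcal R|\sigma=\mathcal P$ and $\mathcal R|\tau=\mathcal Q$. The sum is empty if $\sigma$ and $\tau$ use a common vertex.
\end{proposition}

\begin{proof}
The value of a cubical cup product on a cube is a sum over the ways of dividing its coordinates into two sets (see \cite[Section 2.1]{GH}). Each term carries the sign of the shuffle, and evaluates the first factor on an initial face and the second on the complementary terminal face. Here only a cube $[\sigma,\tau;x]$ and the division $(\sigma,\tau)$ can contribute. The contribution is $1$ if the two faces have pictures $\mathcal P$ and $\mathcal Q$, and is $0$ otherwise. This proves \eqref{mult}. Graded commutativity follows because $\phi_{\mathcal R}$ is alternating in its moves.
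\end{proof}

Formula \eqref{mult} is an exterior analogue of the multiplication in Stanley's face ring of a simplicial poset \cite{St}. For unlabelled trees the sum has at most one term, as in \cite{FS,Fa}.

\subsection{The relators}

For a vertex $v$, a colour $c$, and $f\in F(\Gamma-v)$, the \emph{vertex relators} are
\[
\Occ(v,c,f)=\sum_{h\text{ at }v}(h,c)_!f,\qquad
\Vac(v,f)=\sum_{m\text{ at }v}m_!(f\circ s_m).
\]
Farley's relators, which are written in a different cubical model, correspond to differences of these two kinds.

Now let $e$ be an edge that is not a sink. If $h$ is a half-edge of $e$ at $v$, define $j_h:X(\Gamma-v)\to X(\Gamma|e)$ as follows. Leave $v$ vacant, leave the piece of $e$ containing $h$ empty, and write the word of $e$ on the other piece. For $f\in F(\Gamma|e)$, the \emph{edge relator} is
\[
\Edg(e,c,f)=\sum_{h\text{ a half-edge of }e}(h,c)_!(f\circ j_h).
\]

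\begin{definition}
The graded subgroup $I(\Gamma)\subseteq S^*(\Gamma)$ is spanned by the cocycles $\sigma_!r$, where $\sigma$ is arbitrary (possibly empty) and $r$ is a vertex or edge relator of $\Gamma-\sigma$. Its restriction to $X_\n(\Gamma)$ is $I_\n(\Gamma)$.
\end{definition}

Taking each $f$ to be the characteristic function of a component gives a finite spanning set for $I_\n(\Gamma)$, consisting of sums of cloud pictures.

\begin{lemma}\label{relators}
\begin{enumerate}
\item Every element of $I(\Gamma)$ is a coboundary.
\item A $1$-coboundary that is supported on cells active at a single vertex $v$ is a sum of vertex relators at $v$. In particular, edge relators are needed only for links.
\end{enumerate}
\end{lemma}

\begin{proof}
The $0$-cells at which $v$ has a given state are in bijection with the $0$-cells of $X(\Gamma-v)$. Define a function to be $f$ on these and $0$ elsewhere. Its coboundary is $\Vac(v,f)$ if the state is vacant, and $-\Occ(v,c,f)$ if the state is $c$. If $\delta g$ is supported at $v$, then the restriction of $g$ to each state lies in $F(\Gamma-v)$. This proves (2).

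For (1) it remains to treat $\Edg(e,c,f)$, since $\sigma_!$ preserves coboundaries. For a $0$-cell $y$ with the word $w$ on $e$, put
\[
g(y)=\sum_{w=w_1cw_2}f(y_{w_1,w_2}),
\]
where $y_{w_1,w_2}$ has $w_1$ and $w_2$ on the two pieces of $e$, and agrees with $y$ elsewhere. Consider $g(s_mx)-g(o_mx)$. Each letter $c$ that is on $e$ in $x$ contributes a term to both sums. These terms cancel, because their arguments are joined by a $1$-cell of $X(\Gamma|e)$. There is a further term precisely when $m=(h,c)$ with $h$ a half-edge of $e$, and it equals $f(j_hx)$. Hence $\delta g=\Edg(e,c,f)$.
\end{proof}

\section{A Presentation for $H^*(\col)$}

Call $\Gamma$ \emph{admissible} if it is a tree with loops, or if it is a cactus and there is one colour. Sinks are allowed.

\subsection{Removing a vertex}\label{removing}

Let $\Gamma$ be admissible, with at least one vertex. If $\Gamma$ is a tree with loops, choose a vertex $v$ that meets at most one link. Otherwise choose a vertex $v$ that meets at most two links. Such a vertex can be found in an end block of the graph formed by the links. Note that the case of two links arises only with one colour.

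We form three graphs.
\begin{itemize}
\item $\Lambda$ consists of $v$ and all edges at $v$. The far ends of the links become free.
\item $\Gamma'$ is obtained by deleting $v$, together with its loops and pendant edges.
\item $\bar\Gamma$ is obtained by replacing $v$ and all edges at $v$ by one edge $\bar e$. The half-edges of $\bar e$ are the far ends of the links at $v$. If there are fewer than two of these, $\bar e$ is a sink.
\end{itemize}
Both $\Gamma'$ and $\bar\Gamma$ are admissible and have fewer vertices than $\Gamma$. Putting every particle of $\Lambda$ on $\bar e$ defines a cellular map $p:X(\Gamma)\to X(\bar\Gamma)$, which collapses the coordinate of $v$.

Read the words on the links at $v$ starting from $v$, and let $P$ be the ring of the monoid of such words. According to the number of links, $P$ is $\Z$, the free associative ring $\Z\langle A\rangle$, or the polynomial ring $\Z[e,e']$. Adding letters at the free ends of these edges makes
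\[
L_*=C_*(X(\Lambda))=(L_1\xrightarrow{\ \partial\ }L_0)
\quad\text{and}\quad D_*=C_*(X(\Gamma'))
\]
complexes of free right and free left $P$-modules, respectively. The cells with no letters on these edges are bases. By Lemma \ref{components}, $M=H_0(L_*)$ is the commutative polynomial ring $\Z[A]$. Concatenation of words gives
\begin{equation}\label{tensor}
C_*(X(\Gamma))=L_*\otimes_PD_*,\qquad C_*(X(\bar\Gamma))=M\otimes_PD_*,
\end{equation}
and $p$ is induced by $L_*\to M$. The same formulas hold, with the same $L_*$ and $P$, after we delete any vertices other than $v$.

We next resolve $M$. If $v$ has no links, put $G_0=M$ and $G_1=0$, and let $\pi:L_*\to G_*$ be the quotient map. Otherwise fix a link $e$, with half-edge $h$ at $v$, and put
\[
G_0=H_0(X(\Lambda|e))=M\otimes\Z\langle A\rangle,\qquad G_1=\bigoplus_{c\in A}G_0.
\]
The letters of $e$ act on the right of $\Z\langle A\rangle$, and a second link acts on $M$. With one link, $G_0$ is free over $P$ on the monomials of $M$. With two links, $G_0\cong P$. For a monomial $\mu$ and a word $w$, write $\mu\otimes c\otimes w$ for the element $\mu\otimes w$ of the summand $c$ of $G_1$. Define
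\[
d(\mu\otimes c\otimes w)=\mu\otimes cw-\mu c\otimes w.
\]
Then $G_*$ is the chain complex of a forest, each tree of which has exactly one vertex with $w$ empty. So $d$ is injective, with cokernel $M$.

For a $0$-cell $x$ of $X(\Lambda)$, let $w$ be its word on $e$, and let $\mu$ be the product of the colours of its other particles. Put $\pi_0x=\mu\otimes w$. Similarly, put $\pi_1[(h,c);x]=\mu\otimes c\otimes w$, and let $\pi_1$ vanish on moves through other half-edges. This is a $P$-linear chain map $\pi:L_*\to G_*$ inducing the identity on $M$.

Let $Z=\ker\partial\subseteq L_1$.

\begin{lemma}\label{split}
The module $Z$ is a direct summand of $L_1$. If $N$ is a right $P$-module, then every homomorphism $L_1\to N$ that vanishes on $Z$ has the form $a\partial+b\pi_1$, for homomorphisms $a:L_0\to N$ and $b:G_1\to N$.
\end{lemma}

\begin{proof}
We claim that
\[
0\to Z\to L_1\xrightarrow{(\partial,\pi_1)}L_0\oplus G_1\xrightarrow{\pi_0-d}G_0\to0
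\]
is exact. If $\partial z=0$, then $d\pi_1z=0$, and so $\pi_1z=0$. If $\pi_0x=dg$, then $x$ vanishes in $M$, so $x=\partial y$ for some $y$; the injectivity of $d$ then gives $g=\pi_1y$. The last map is onto because $\pi$ is onto on $H_0$. This proves the claim. The last three modules are free, so the sequence splits at each place. Both assertions follow.
\end{proof}

The cochain groups $D^j=\Hom(D_j,\Z)$ are right $P$-modules. By \eqref{tensor}, a $k$-cochain on $X(\Gamma)$ is a pair $(\alpha_0,\alpha_1)$ with $\alpha_i\in\Hom_P(L_i,D^{k-i})$.

\begin{lemma}\label{sequence}
There is an exact sequence
\[
0\to H^k(X(\bar\Gamma))\xrightarrow{p^*}H^k(X(\Gamma))\xrightarrow{\ \rho\ }\Hom_P\bigl(Z,H^{k-1}(X(\Gamma'))\bigr)\to0,
\]
where $\rho$ sends the class of $(\alpha_0,\alpha_1)$ to the map $z\mapsto[\alpha_1(z)]$.
\end{lemma}

\begin{proof}
By Lemma \ref{split}, $L_*$ is the direct sum of the projective module $Z$, in degree $1$, and a resolution $L'_*$ of $M$. The map $p_*$ vanishes on $Z\otimes_PD_*$. Since $D_*$ is bounded and free, $L'_*\otimes_PD_*\to M\otimes_PD_*$ is a quasi-isomorphism. Both sides are complexes of free abelian groups, so it is also an isomorphism on cohomology. The dual of $Z\otimes_PD_*$ is $\Hom_P(Z,D^*)$, and $\Hom_P(Z,-)$ is exact.
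\end{proof}

\subsection{Completeness of the relators}

We keep the notation of Subsection \ref{removing}. The group $S^*(\Gamma')$ is the direct sum of the $P$-submodules $\sigma_!F(\Gamma'-\sigma)$ of $D^*$. Abbreviate $S'=S^{k-1}(\Gamma')$.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item $S^k(\Gamma)=p^*S^k(\bar\Gamma)\oplus\{(0,t)\mid t\in\Hom_P(L_1,S')\}$.
\item If $t\in\Hom_P(L_1,S')$ takes values in $I(\Gamma')$, then $(0,t)\in I(\Gamma)$.
\item If $a\in\Hom_P(L_0,S')$, then $(0,a\partial)\in I(\Gamma)$.
\item If $b\in\Hom_P(G_1,S')$, then $(0,b\pi_1)\in I(\Gamma)+p^*S^k(\bar\Gamma)$.
\item $p^*I(\bar\Gamma)\subseteq I(\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\sigma$ has no move at $v$. Taking $H_0$ in \eqref{tensor} shows that $p$ induces a bijection between the components of $X(\Gamma-\sigma)$ and those of $X(\bar\Gamma-\sigma)$. So $p^*S^k(\bar\Gamma)$ consists of the standard cocycles with no move at $v$.

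The complex $X(\Gamma-v)$ is a disjoint union of copies of $X(\Gamma')$, one for each choice $y$ of words on the loops and pendant edges at $v$. The cells $[m;y]$ are a $P$-basis of $L_1$. We have $(0,t)=\sum_mm_!\beta_m$, where $\beta_m$ equals $t[m;y]$ on the copy $y$. A cochain on $X(\Gamma-v)$ is standard, or lies in $I(\Gamma-v)$, exactly when its restriction to each copy has the corresponding property. This proves (1) and (2).

For (3), we may assume that $a=\sigma_!\circ a'$ with $a'\in\Hom_P(L_0,F(\Gamma'-\sigma))$. Then $a'$ is a $0$-cochain on $X(\Gamma-\sigma)$, with coboundary $(0,a'\partial)$. This is a sum of vertex relators by Lemma \ref{relators}(2), and $(0,a\partial)=\pm\sigma_!(0,a'\partial)$.

For (4), we may assume that $v$ has a link, and that $b=\sigma_!\circ b'$, where $b'$ is supported on the summand $c$ of $G_1$. As in \eqref{tensor},
\[
H_0\bigl(X((\Gamma-\sigma)|e)\bigr)=G_0\otimes_PH_0(X(\Gamma'-\sigma)).
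\]
Thus $b'$ is given by a function $f\in F((\Gamma-\sigma)|e)$. By the definition of $\pi_1$,
\[
(0,b'\pi_1)=(h,c)_!(f\circ j_h).
\]
This is one term of $\Edg(e,c,f)$. The other term, if there is one, has its move at the other end of $e$. Now apply $\sigma_!$ and use the first paragraph.

For (5), note that $p^*$ commutes with $\sigma_!$. It carries a relator at a vertex of $\bar\Gamma-\sigma$, or at a link other than $\bar e$, to a relator of the same kind, with $f$ replaced by $f\circ p$. By Lemma \ref{relators}(2), it remains to consider $\Edg(\bar e,c,f)$ when $\bar e$ is a link of $\bar\Gamma-\sigma$. Then $v$ has two links $e,e'$. Replacing $v$ and its edges by a single edge in $(\Gamma-\sigma)|e$ produces $(\bar\Gamma-\sigma)|\bar e$. So $f$ pulls back to some $f_e\in F((\Gamma-\sigma)|e)$. Define $f_{e'}$ in the same way. In the coboundary
\[
p^*\Edg(\bar e,c,f)-\Edg(e,c,f_e)-\Edg(e',c,f_{e'}),
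\]
the terms at the far ends of $e$ and $e'$ cancel. What is left is supported at $v$, and is therefore a sum of vertex relators.
\end{proof}

\begin{theorem}\label{main}
Suppose that $\Gamma$ is a cactus and there is one colour, or that $\Gamma$ is a tree with loops and the colours are arbitrary. Then, for every $\n$, the subgroup $I_\n(\Gamma)$ is an ideal, and there is a ring isomorphism
\[
H^*(\col;\Z)\cong S^*_\n(\Gamma)/I_\n(\Gamma).
\]
That is, the cohomology is spanned by the cloud pictures, the products are given by \eqref{mult}, and the cocycles $\sigma_!r$, for vertex and edge relators $r$, span all linear relations.
\end{theorem}

\begin{proof}
By Theorem \ref{model} and Proposition \ref{product}, it is enough to show that $S^*(\Gamma)\to H^*(X(\Gamma))$ is onto, with kernel $I(\Gamma)$, for every admissible $\Gamma$. The kernel contains $I(\Gamma)$ by Lemma \ref{relators}. We use induction on the number of vertices. If there are none, $X(\Gamma)$ is discrete and the assertion is clear. Otherwise choose $v$ as above, and put $N=H^{k-1}(X(\Gamma'))$. By induction, the $P$-linear map $S'\to N$ is onto, with kernel $I^{k-1}(\Gamma')$.

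Let $\eta\in H^k(X(\Gamma))$. By Lemma \ref{split}, $\rho(\eta):Z\to N$ extends to $L_1$. Since $L_1$ is free, the extension lifts to a map $t:L_1\to S'$. By Lemma \ref{sequence}, $\eta$ differs from the class of the standard cocycle $(0,t)$ by an element of the image of $p^*$. That element has a standard representative by induction. This proves surjectivity.

Now suppose that a standard cocycle $s=p^*\bar s+(0,t)$ is a coboundary. Applying $\rho$, we see that the composite $L_1\xrightarrow{t}S'\to N$ vanishes on $Z$. Use Lemma \ref{split}, and lift the resulting maps from the free modules $L_0$ and $G_1$ to $S'$. We obtain $a:L_0\to S'$ and $b:G_1\to S'$ such that $t-a\partial-b\pi_1$ takes values in $I(\Gamma')$. Parts (2), (3) and (4) of Lemma \ref{dictionary} now give
\[
s\equiv p^*\bar s_1\pmod{I(\Gamma)}
\]
for some $\bar s_1\in S^k(\bar\Gamma)$. Since $p^*$ is injective on cohomology, $\bar s_1$ is a coboundary. It lies in $I(\bar\Gamma)$ by induction, and so $s\in I(\Gamma)$ by Lemma \ref{dictionary}(5).
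\end{proof}

\subsection{The degrees of the generators}

Consider the equivalence relation on $V$ generated by lying on a common cycle. Let $\kappa(\Gamma)$ be the size of the largest class. Then $\kappa(\Gamma)=1$ exactly for trees with loops, and that case of the next statement is due to An \cite{An}.

\begin{corollary}\label{degree}
Let $\Gamma$ be a connected cactus with a vertex. The ring $H^*(\ucng)$ is generated in degrees at most $\kappa(\Gamma)$. For all large $n$, it is not generated in degrees less than $\kappa(\Gamma)$.
\end{corollary}

\begin{proof}
Let $\mathcal P$ be a picture with more than $\kappa(\Gamma)$ moves. Divide its moves into nonempty lists $\sigma_1,\sigma_2$, with vertex sets $W_1,W_2$, so that no cycle meets both $W_1$ and $W_2$. Think of each moving particle as sitting at its vertex.

Let $Y$ be a cloud of $\mathcal P$, and let $B$ be a component of $\Gamma-Y$. Any two frontier points of $B$ are joined by an arc in $B$ and by an arc through $Y$, so they lie on a cycle. Hence the frontier of $B$ lies in one $W_i$, and $\mathcal P|\sigma_i$ determines the number of particles in $B$. Subtracting from $n$, we find that the two faces determine the number in $Y$. So they determine $\mathcal P$, and \eqref{mult} gives $\phi_{\mathcal P}=\pm\phi_{\mathcal P|\sigma_1}\cup\phi_{\mathcal P|\sigma_2}$. This proves the first assertion.

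Let $\Gamma_0$ consist of a largest class and the edges at its vertices. Every link leaving the class separates $\Gamma$, so distinct clouds of $\Gamma_0-\sigma$ lie in distinct clouds of $\Gamma-\sigma$. Standard cocycles therefore extend from $\Gamma_0$ to $\Gamma$, and restriction is onto in cohomology. We may thus assume that $\Gamma=\Gamma_0$.

A computation of Euler characteristics shows that $\Gamma-W$ has $1+\nu(W)$ clouds, where
\[
\nu(W)=\sum_{w\in W}(d(w)-1)-\#\{\text{cycles meeting }W\}.
\]
There are $O(n^{\nu(W)})$ pictures with vertex set $W$. For a partition $V=W_1\sqcup W_2$ into nonempty sets, some cycle meets both parts, so $\nu(W_1)+\nu(W_2)\leq\nu(V)-1$. The decomposable classes of degree $|V|$ therefore have rank $O(n^{\nu(V)-1})$. By Theorem \ref{growth}, the Betti number in that degree grows like $n^{\nu(V)}$.
\end{proof}

\section{The Presentation for Other Graphs}

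\subsection{The reduced chain complex}

Suppose that there is one colour, and use rational coefficients. Record the words on the edges as monomials in $R=\Q[E]$. Let $U_v$ be the span of the differences of half-edges at $v$, and put $U_W=\bigotimes_{w\in W}U_w$. The groups
\[
\widetilde C_k(\Gamma)=\bigoplus_{|W|=k}U_W\otimes R,
\]
in which all inactive vertices are vacant, form a subcomplex of $C_*(X(\Gamma);\Q)$ with the same homology \cite[Proposition 4.9]{ADK1}. It is the tensor product over $R$ of the two-term complexes
\[
\partial_v:U_v\otimes R\to R,\qquad \partial_v(h-h')=e(h)-e(h'),
\]
where $e(h)$ is the edge of $h$. We call the number of particles the \emph{weight}.

Let $R^0\subseteq R$ be the subalgebra generated by the differences of edges, and let $\widetilde C^0$ be the subcomplex with coefficients in $R^0$. For any edge $e_0$ we have $\widetilde C=\widetilde C^0\otimes\Q[e_0]$. In particular, multiplication by $e_0$ is injective on homology.

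Let $J_W\subseteq R$ be the ideal generated by the spaces $\partial_vU_v$ with $v\notin W$. Then $R/J_W$ is the polynomial ring on the clouds of $\Gamma-W$. Put
\[
B_W=\bigcap_{w\in W}\ker\bigl(\partial_w:U_W\otimes R/J_W\to U_{W-w}\otimes R/J_W\bigr).
\]
If $z=\sum z_W$ is a cycle, then reducing the $(W-w)$-component of $\partial z$ modulo $J_W$ shows that $\partial_wz_W\equiv0$. We obtain an $R$-linear map
\[
\Psi:H_k(\widetilde C)\to\bigoplus_{|W|=k}B_W,\qquad[z]\mapsto(z_W\bmod J_W)_W.
\]
Its components appear in \cite[Lemma 3.15]{ADK2}. The coordinates of $\Psi[z]$ are exactly the values of the cloud pictures on $z$. Call a class \emph{invisible} if it lies in $\ker\Psi$. The standard cocycles span $H^*(\ucng;\Q)$ if and only if there is no nonzero invisible class of weight $n$.

\subsection{Graphs containing a theta}

\begin{proposition}\label{theta}
If $\Gamma$ is not a cactus, it has a nonzero invisible class of each weight $n\geq2|V|-2$. If $\Gamma$ is also planar, it has one of each weight $n\geq2$.
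\end{proposition}

\begin{proof}
Multiplication by an edge raises the weight, so it suffices to find one class of small enough weight. We use induction on $|V|$, and we may discard edges that have no endpoint. Three half-edges $h_1,h_2,h_3$ at a vertex, on edges $e_1,e_2,e_3$, give the \emph{star cycle}
\[
\alpha=(e_1-e_3)(h_2-h_1)-(e_1-e_2)(h_3-h_1).
\]
It represents a loop that exchanges two particles.

\emph{Case 1: $\Gamma$ is planar} (compare \cite{KP}). Take the star cycle at a branch vertex $u$ of a theta. Its three edges lie in one cloud of $\Gamma-u$, so it is invisible. Its image in $H_1(U\mathcal C^2\mathbb R^2;\Z)=\Z$ is odd, so it is rationally nonzero.

\emph{Case 2: some edge $e$ has a set of endpoints $W$ such that $\Gamma-W$ is not a cactus.} By induction, $\Gamma-W$ has a nonzero invisible class $[z]$ of weight $2|V-W|-2$. For each $w\in W$, choose a star cycle $\alpha_w$ with $e_3^w=e$ and $e_1^w\neq e$. The cycle $z'=(\prod_w\alpha_w)z$ has weight $2|V|-2$. It is invisible, since the ideal $J_{W\cup W'}$ for $\Gamma$ is the ideal $J_{W'}$ for $\Gamma-W$.

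Taking the coefficient of $\prod_wh_2^w$ is, up to sign, a chain map $\widetilde C(\Gamma)\to\widetilde C(\Gamma-W)$. It sends $z'$ to $\pm\prod_w(e-e_1^w)z$. The edge $e$ is a component of $\Gamma-W$. So the homology of $\widetilde C(\Gamma-W)$ has the form $H'\otimes\Q[e]$, where the other edges act on $H'$. Multiplication by a monic polynomial in $e$ is injective on this module. Hence $[z']\neq0$.

\emph{Case 3: neither case applies.} We first show that $\Gamma$ is $K_5$ or $K_{3,3}$; a similar step occurs in \cite{Ma}. By Kuratowski's theorem, $\Gamma$ contains a subdivision $K$ of one of these graphs. Removing one point from $K$ leaves a theta. Hence every edge of $\Gamma$ is a link with both endpoints in $K$. If an edge of the Kuratowski graph were subdivided, we could delete a branch vertex and an adjacent subdividing vertex. This would leave a subdivided $K_4$ or $K_{2,3}$, and so a theta. Thus $K$ is not subdivided. Finally, suppose that $\Gamma$ has an edge $xy$ outside $K$. Delete the endpoints of an edge of $K$ that avoids $x$ and $y$. The remaining vertices lie on a cycle of $K$, which forms a theta with $xy$. Therefore $\Gamma=K$.

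Now consider the part of $\widetilde C^0$ of weight $4$. Its Euler characteristic is the coefficient of $t^4$ in
\[
(1-t)^{1-|E|}\prod_{v}\bigl(1-(d(v)-1)t\bigr).
\]
For $K_5$ and $K_{3,3}$, respectively, this is
\[
495-2475+4050-2430+405=45,\qquad 330-1440+2160-1280+240=10.
\]
The group $H_0$ vanishes in this weight. So does $H_4$. Indeed, a $4$-cycle $z$ of weight $4$ has constant coefficients. If $|W|=4$, some $w\in W$ has at most one neighbour outside $W$. The edges at $w$ then lie in distinct clouds, so $\partial_wz_W\equiv0$ forces $z_W=0$. It follows that $\dim H_2\geq45$ for $K_5$, and $\dim H_2\geq10$ for $K_{3,3}$.

We bound the image of $H_2$ under $\Psi$. Let $W=\{u,w\}$. Modulo $J_W$, the coefficients of $z_W$ are quadratic forms in the differences of clouds. If $u$ and $w$ are not adjacent, there is one cloud, and these forms vanish. If they are adjacent, there are two clouds, with difference $y$, and $z_W\equiv\tau y^2$ for some $\tau\in U_u\otimes U_w$. Modulo $J_W$ we have $\partial_u=y\lambda_u$ for a nonzero functional $\lambda_u$ on $U_u$, and likewise for $w$. So $\tau$ lies in $\ker\lambda_u\otimes\ker\lambda_w$, of dimension $(d(u)-2)(d(w)-2)$. Summing over the edges bounds the dimension of the image by $40$ for $K_5$, and by $9$ for $K_{3,3}$. In both cases there is a nonzero invisible class of weight $4$.
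\end{proof}

\subsection{Labelled configurations on a cactus}

The next obstruction is a cross-ratio class, of the kind used in \cite{EHKR} for real moduli spaces of curves.

\begin{proposition}\label{cross}
Let $\Gamma$ be a connected cactus with a cycle $\gamma$ that contains at least two vertices. For $n\geq4$, the standard cocycles do not span $H^1(\cng;\Q)$.
\end{proposition}

\begin{proof}
Let $X$ be the labelled complex for $n$ particles. Fix a vertex $u$ of $\gamma$, the two edges $e_-\neq e_+$ of $\gamma$ at $u$, and a third half-edge $h_0$ at $u$. Keep the particles $4,\dots,n$ at the far end of $e_+$, and place $1,2,3$ on $e_-\cup e_+$. These three are ordered along the arc $e_-\cup\{u\}\cup e_+$.

A \emph{shift} carries one particle across $u$ from one of $e_\pm$ to the other. Suppose that $i<j$ are nearest to $u$ on $e_-$ and $e_+$, respectively. Their \emph{exchange} moves $j$ out through $h_0$, moves $i$ to $e_+$, and then moves $j$ to $e_-$. Using exchanges and their reverses, with shifts in between, form a loop $\ell$ through the orders
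\[
123,\ 213,\ 231,\ 321,\ 312,\ 132,\ 123.
\]
Each exchange occurs once forwards and once backwards. Each particle returns to its original side of $u$, so it is shifted equally often in both directions.

The edges $e_\pm$ lie in one cloud of $\Gamma-u$, and this cloud contains a vertex. By Lemma \ref{components}, the value of a standard cocycle on an exchange depends only on $i$ and $j$. Its value on a shift depends only on the particle and the direction. So every standard $1$-cocycle vanishes on $\ell$.

It remains to show that $\ell$ is rationally nonzero. Give the edges length $1$ and embed $X$ in $\cng$. By compactness, there is $\epsilon<1/2$ such that the open $\epsilon$-ball $N_w$ about a vertex $w$ never contains two particles. We may also assume that, along $\ell$, only the particle making a move enters $N_u$. Since $\Gamma$ is a cactus, there is a retraction $r:\Gamma\to\gamma$ sending each component of $\Gamma-\gamma$ to a vertex. Orient $\gamma$, and put
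\[
y_i=r(x_i)+\tfrac{i}{5}\min\{\epsilon,\operatorname{dist}(x_i,\gamma)\}\in\gamma\qquad(1\leq i\leq4),
\]
where $x_i$ is the position of particle $i$. For a vertex $w$ of $\gamma$, a particle in $N_w$ has its image in $N_w$. Particles outside all of these balls have distinct images. So no three of the $y_i$ coincide. After identifying $\gamma$ with $\mathbb{RP}^1$, their cross-ratio is a continuous map $X\to\mathbb{RP}^1$.

Along $\ell$, the point $y_4$ is distinct from the others. Rotating it to $\infty$ gives a loop $(y_1,y_2,y_3)$ in the complement of the diagonal line in $\mathbb R^3$. Shifts preserve the order of the coordinates. During an exchange, the third particle stays strictly first or strictly last, so the path stays in the convex region formed by two adjacent chambers and their common wall. The loop therefore winds once around the diagonal. The cross-ratio $(y_1-y_3)/(y_2-y_3)$ has degree $\pm2$ on it.
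\end{proof}

\begin{theorem}\label{sharp}
Let $\Gamma$ be connected. For the spaces $\ucng$ (respectively, $\cng$), the following are equivalent.
\begin{enumerate}
\item The presentation of Theorem \ref{main} holds for all $n$.
\item The standard cocycles span the rational cohomology for at least one $n\geq\max\{4,2|V|-2\}$.
\item $\Gamma$ is a cactus (respectively, a tree with loops).
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (3) implies (1), and (1) implies (2). In the unlabelled case, (2) implies (3) by Proposition \ref{theta}.

Assume (2) in the labelled case. The transfer sums a cochain over the labellings of each cell. It carries standard cocycles to standard cocycles, since the transfer of a locally constant function is locally constant. It is also onto in rational cohomology. So (2) holds in the unlabelled case, and $\Gamma$ is a cactus. By Proposition \ref{cross}, all of its cycles are loops.
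\end{proof}

\subsection{The size of the error}

For $k>|V|$, both $S^k$ and $H^k$ vanish. In the other degrees greater than one, the failure in Proposition \ref{theta} is of lower order than the cohomology itself.

\begin{theorem}\label{asymp}
Let $\Gamma$ be any connected graph, and let $2\leq k\leq|V|$. As $n\to\infty$, the kernel and cokernel of
\[
S^k_n(\Gamma)/I^k_n(\Gamma)\to H^k(\ucng;\Z)
\]
have rank $O(n^{\Delta_{k-1}-1})$. In particular, their ranks are $O(b_k(\ucng)/n)$.
\end{theorem}

\begin{proof}
A rational functional on the span of the pictures with vertex set $W$ is a combination of products of half-edges, with coefficients in $R/J_W$. It annihilates the relators $\sigma_!\Occ$ exactly when it lies in $U_W\otimes R/J_W$. It also annihilates the relators $\sigma_!\Vac$ exactly when it lies in $B_W$. So in weight $n$, the map $\Psi$ is the transpose of the map to rational cohomology from $S^k_n$ modulo these relators alone. It is therefore enough to bound the kernel and cokernel of $\Psi$.

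Let $\p$ be a prime ideal of $R$, and put $W_0=\{v\mid\partial_vU_v\not\subseteq\p\}$. For $w\in W_0$, the map $\partial_w:U_w\otimes R_\p\to R_\p$ is split surjective, with free kernel $\Omega_w$. Put $\Omega=\bigotimes_{w\in W_0}\Omega_w$, the product being over $R_\p$. Then $\widetilde C(\Gamma)_\p$ is homotopy equivalent to its subcomplex $\Omega\otimes_R\widetilde C(\Gamma-W_0)$, in which $\Omega$ has degree $|W_0|$. Moreover, $(R/J_W)_\p=0$ unless $W\supseteq W_0$.

If $|W_0|>k$, the source and target of $\Psi_\p$ both vanish. If $|W_0|=k$, both equal $\Omega\otimes_RR/J_{W_0}$, and $\Psi_\p$ is the identity. If $|W_0|<k$, then $\p$ contains some $J_W$ with $|W|=k-1$. Hence $\ker\Psi$ and $\operatorname{coker}\Psi$ are finitely generated graded $R$-modules of Krull dimension at most $\Delta_{k-1}$. Their Hilbert functions are $O(n^{\Delta_{k-1}-1})$.

Finally, a set $W$ of $k-1$ vertices is joined by a link to some other vertex. Deleting that vertex too splits off the link as a new cloud. So $\Delta_k>\Delta_{k-1}$, and the last assertion follows from Theorem \ref{growth}.
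\end{proof}

\section{Examples}

\begin{example}
Let $\Gamma$ be an oriented circle with two vertices $u,w$, and one pendant edge at each. Use one colour and $n\geq2$ particles. At each vertex, let $h_+$, $h_-$ and $h_0$ be the forward, backward and pendant half-edges, and let $s_+,s_-,s_0$ add a particle at these ends. The relators $\Occ$ eliminate $h_-$. The relators $\Vac$ then become
\[
(h_+)_!(f\circ s_+-f\circ s_-)+(h_0)_!(f\circ s_0-f\circ s_-).
\]
These eliminate $h_0$, and leave the relators with $f\circ s_0=f\circ s_-$.

The remaining pictures use only forward moves. Let $x_a$ have a move at $u$ and $a$ particles on the pendant edge there, where $0\leq a<n$. Define $y_b$ likewise at $w$. For $a+b+i+j=n-2$, let $z_{abij}$ have both moves, with $a$ and $b$ particles on the pendant edges, $i$ on the arc from $u$ to $w$, and $j$ on the other arc. The presentation reads
\[
x_ay_b=\sum_{i,j}z_{abij},\qquad \sum_ax_a=\sum_by_b,\qquad
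\sum_{a,j}z_{abij}=0,\qquad\sum_{b,i}z_{abij}=0.
\]
In addition $y_bx_a=-x_ay_b$, and all other products of generators vanish. The second equation comes from an edge relator, and the last two come from vertex relators. The Betti numbers are $b_1=2n-1$ and $b_2=\binom{n-1}{3}$. For large $n$, most of $H^2$ is therefore indecomposable, in agreement with $\kappa(\Gamma)=2$. \qed
\end{example}

\begin{example}
Let $\Gamma$ be the tree shaped like the letter H, with two labelled particles. At each vertex $v$ there are six moves, and three clouds for the other particle. This gives $18$ pictures of degree one at $v$. There are $6$ relators $\Occ$. There are $11$ relators $\Vac$, since the particles can be assigned to clouds in $9$ ways, and can be ordered in two ways on either pendant edge. These relators are the coboundaries of the vertices of a connected graph with $17$ vertices and $18$ edges. So they leave a group of rank $2$ at each vertex of $\Gamma$.

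On the other hand, $H^1(\mathcal C^2\Gamma)$ has rank $3$. The class that counts the passages of particle $1$ along the crossbar, while particle $2$ is to its left, can be written at either vertex. The edge relator of the crossbar identifies the two expressions. Thus, for pure braid groups, edge relators are needed even for trees. \qed
\end{example}

\end{document}
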